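\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the Torelli Problem for the primes in an Arakelov Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

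\begin{abstract}
We prove that a number field is determined by its oriented Arakelov class
group together with the classes of the primes above any $24$ completely split
rational primes, and also by the Euler factors of its unramified Hecke
$L$-functions at those primes. The main input is the lower bound of Waldschmidt
and Roy for the rank of a matrix of logarithms.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$. It has been known since Gassmann
(\cite{Gas}, see also \cite{Per}) that the Dedekind zeta function of $K$ does
not determine $K$. Neither does the idele class group: Prasad (\cite{Pra})
found non-isomorphic fields whose idele class groups are isomorphic. The
absolute Galois group does determine $K$, by the theorem of Neukirch and Uchida
(\cite{Uch}). It is natural to ask how little information is really needed.

Abelian information suffices if one remembers where the primes are.
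Cornelissen, de Smit, Li, Marcolli and Smit (\cite{CSLMS}) proved that an
isomorphism between the groups of all finite order Hecke characters of two
global fields comes from an isomorphism of the fields as soon as it preserves
$L$-functions. They also showed that a number field is determined by the
$L$-function of one well chosen character. Both results allow characters of
arbitrary conductor, and both compare $L$-functions at all primes.

For curves one can do without ramification. Bogomolov, Korotiaev and Tschinkel
(\cite{BKT}) conjectured, and Zilber (\cite{Zil}) proved, that a curve of genus
at least two over $\overline{\mathbb{F}}_{p}$ is essentially determined by the
group of points of its Jacobian together with the subset formed by the points
of the curve. Booher and Voloch (\cite{BV}) deduced that such a curve over a
finite field can be recovered from the $L$-functions of the unramified
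characters of its constant field extensions.

The ideal class group of a number field is too small for a statement of this
kind. A better Jacobian is the oriented Arakelov class group $J(K)$
(\cite{Sch}), a compact abelian Lie group of dimension $n-1$ whose characters
are Hecke's Gr\"ossencharaktere of conductor one. Every prime $\fp$ of $K$ has a
class $[\fp]\in J(K)$, and these classes are equidistributed by a theorem of
Hecke (\cite[Chapter XV]{Lan}). The analogue of the question of \cite{BKT} asks
whether the group $J(K)$ and the position of the primes in it determine $K$.

In this paper we answer this question, and we show that a bounded number of
rational primes is enough. The bound depends neither on the discriminant nor on
the degree. For a finite set $S$ of rational primes let $\mathcal{E}_{S}(K)$ be
the set of tuples of Euler factors $(L_{p}(s,\chi))_{p\in S}$, where $\chi$
runs through the characters of $J(K)$. Here is what we obtain.

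\begin{thm}\label{thm: main}
Let $K$ and $K'$ be number fields, and let $S$ be any set of $24$ rational
primes that split completely in $K$.

1) (Proposition \ref{prop: torelli}) Suppose that some isomorphism of
topological groups $J(K)\to J(K')$ sends, for each $p\in S$, the classes of the
primes above $p$ to classes of primes above $p$. Then $K\cong K'$.

2) (Proposition \ref{prop: euler}) If the primes of $S$ are unramified in $K'$
and $\mathcal{E}_{S}(K)\subseteq\mathcal{E}_{S}(K')$, then $K\cong K'$.

3) (Proposition \ref{prop: all}) Every isomorphism of topological groups
between $J(K)$ and $J(K')$ that matches the sets of classes of all primes is
induced by a unique isomorphism of fields.
\end{thm}

Note that in 2) no correspondence between the characters of $K$ and those of
$K'$ is given in advance. We also prove a version for homomorphisms
(Proposition \ref{prop: hom}), and we show that $4n^{3}+1$ Euler factors of a
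single unramified $L$-function determine $K$ (Proposition \ref{prop: single}).
There is no reason to think that the number $24$ is optimal.

Density theorems for primes say nothing about a given finite set of primes, so
we use transcendence theory in their place. The idea of applying it to Hecke
characters is due to Waldschmidt (\cite{Wal1}, \cite{Wal2}), who used it to
answer a question of Weil. Emsalem (\cite{Ems}) used it to bound the number of
primes that split in a $\mathbb{Z}_{p}$-extension, and Roy (\cite{Roy2}) to
find dense subgroups of $(K\otimes\R)^{\times}$ of small rank. These works are
the closest to ours in method, and Corollary \ref{cor: open} below is
essentially contained in them. Their bounds grow with the degree. To get an
absolute constant we ask only for an approximate conclusion from transcendence
theory, and then make it exact by an argument with orthogonal projections.

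The paper is organised as follows. Section \ref{sec: problem} defines $J(K)$,
describes the method and states the two results from transcendence theory that
we need. Section \ref{sec: closed} treats closed subgroups of Arakelov class
groups that contain given ideal classes, in a generality that covers all our
applications. Theorem \ref{thm: main} and its variants are proved in section
\ref{sec: recover}.

\section{The Problem and the Method}\label{sec: problem}

Throughout, $\Qb$ is the field of algebraic numbers in $\C$ and
$G_{\Q}=\mathrm{Gal}(\Qb/\Q)$. A prime of a number field is a finite prime. We
say that it has degree one if its ramification index and residue degree over
$\Q$ are both $1$.

\subsection{The Arakelov class group and the classes of primes}

Let $K$ be a number field of degree $n$, put $K_{\R}=K\otimes\R$, and let
$\Div(K)$ be the free abelian group on the primes of $K$. The map
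$a\mapsto(\dv a,a)$ embeds $K^{\times}$ as a discrete subgroup of
$\Div(K)\times K_{\R}^{\times}$.

\begin{defn}
We put $\Pic(K)=(\Div(K)\times K_{\R}^{\times})/K^{\times}$ and
$J(K)=\Pic(K)/\R_{>0}$. The class of a divisor $D$ in either group is the image
of $(D,1)$. Its class in $J(K)$ is denoted by $[D]$.
\end{defn}

Thus $\Pic(K)$ is the idele class group modulo the local units at the finite
places. It is an abelian Lie group with Lie algebra $K_{\R}$, and its group of
components is the narrow class group. The idele norm $|\cdot|$ gives an
isomorphism
\begin{equation}\label{eq: split}
\Pic(K)\cong J(K)\times\R_{>0},
\end{equation}
and $J(K)$ is compact of dimension $n-1$ by Dirichlet's unit theorem. We write
$J(K)$ additively. An embedding $\iota\,:\,K\to K'$ gives norm maps
$\Pic(K')\to\Pic(K)$ and $J(K')\to J(K)$, both denoted by $N_{\iota}$. For a
continuous character $\chi$ of $J(K)$ and a rational prime $p$ we put
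\[
L_{p}(s,\chi)=\prod_{\fp\mid p}\bigl(1-\chi([\fp])N\fp^{-s}\bigr)^{-1}.
\]

\begin{lem}\label{lem: torsion}
1) The class $[\fp]$ is torsion if and only if $\fp$ is the only prime of $K$
of its residue characteristic.

2) If $\fp\neq\fq$ and $[\fp]-[\fq]$ is torsion, then $[\fp]$ and $[\fq]$ are
both torsion.
\end{lem}

\begin{proof}
We have $[D]=0$ if and only if $D=\dv a$ for some $a\in K^{\times}$ whose image
in $K_{\R}$ lies in $\R_{>0}$, that is, for a positive rational number $a$. The
coefficients of $\dv a$ at the primes above a given $p$ are then all positive,
all negative or all zero. Both statements follow.
\end{proof}

In particular, if $n\geq2$ then the primes of degree one have distinct,
non-torsion classes.

\subsection{The method (after Waldschmidt and Roy)}

Suppose that primes $\fp_{i}$ of $K$ and $\fp'_{i}$ of $K'$ are matched by an
isomorphism $J(K)\to J(K')$. The pairs $([\fp_{i}],[\fp'_{i}])$ then lie in a
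subgroup of $J(K)\times J(K')$ of half the dimension. Taking logarithms, we get
many vectors of logarithms of algebraic numbers in a small subspace. By the
results below there must be linear relations with algebraic coefficients that
account for this. Applying valuations turns them into relations between the
embeddings of $K$ and those of $K'$, from which we read off an isomorphism.

Let $\mathcal{L}=\{z\in\C\mid e^{z}\in\Qb\}$, a vector space over $\Q$, and let
$\widetilde{\mathcal{L}}$ be its $\Qb$-span in $\C$.

\begin{thm}\label{thm: baker}
(Baker, \cite[Theorem 2.1]{Bak}) The natural map
$\Qb\otimes_{\Q}\mathcal{L}\to\widetilde{\mathcal{L}}$ is an isomorphism.
\end{thm}

\begin{thm}\label{thm: roy}
(Roy, \cite[Theorem 4]{Roy1}, extending \cite{Wal1}) Let $d\geq1$, let $Z$ be a
finite-dimensional $\Qb$-subspace of $\widetilde{\mathcal{L}}^{d}$, and let
$U\subseteq\C^{d}$ be a complex subspace containing $Z$. Let $\lambda>0$, and
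suppose that $\dim_{\Qb}t(Z)\geq\lambda d'$ for every $d'\geq1$ and every
surjective linear map $t\,:\,\C^{d}\to\C^{d'}$ with algebraic matrix. Then
\[
\dim_{\C}U\geq\frac{\lambda}{1+\lambda}\,d.
\]
\end{thm}

\subsection{Further notation}

Let $A$ be a number field or a product of two number fields. We define
$\Div(A)$, $A_{\R}$ and $\Pic(A)$ factor by factor. Let $Y=Y_{A}$ be the set of
ring homomorphisms $A\to\Qb$, so that $Y_{K\times K'}=Y_{K}\sqcup Y_{K'}$. We
regard $A_{\R}$ as a real subspace of $\C^{Y}$. The standard basis of $\C^{Y}$
is denoted by $(\eps_{y})_{y\in Y}$, and we use the Hermitian form for which it
is orthonormal.

The group $G_{\Q}$ acts on $\C^{Y}$ by $\gamma\eps_{y}=\eps_{\gamma y}$. This
action is $\C$-linear; we never let $G_{\Q}$ act on coefficients. A
$\Qb$-subspace $E\subseteq\Qb^{Y}$ is called \emph{stable} if the action
preserves it. The orthogonal projection $\Pi$ onto $E\otimes\C$ has algebraic
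matrix, because $\Qb$ is closed under complex conjugation. If $E$ is stable,
then $\Pi$ commutes with $G_{\Q}$.

The letter $w$ denotes a valuation of $\Qb$ with $w(p)=1$ for some rational
prime $p$. For $y\in Y$ the valuation $w\circ y$ defines a prime $\fp(w,y)$ of
$A$. Define a linear map $v_{w}\,:\,\Div(A)\otimes\Qb\to\Qb^{Y}$ by
\[
v_{w}(\fp)=\frac{1}{e_{\fp}}\sum_{y\,:\,\fp(w,y)=\fp}\eps_{y},
\]
where $e_{\fp}$ is the ramification index. The sum is empty if $\fp\nmid p$,
and otherwise the number of terms is the local degree of $\fp$. In particular
$v_{w}(\fp)$ is a basis vector if $\fp\mid p$ has degree one. We have
\[
v_{w}(\dv a)=\sum_{y\in Y}w(y(a))\,\eps_{y},\qquad
v_{w\circ\gamma^{-1}}=\gamma\circ v_{w}.
\]
For $D\in\Div(A)\otimes\Qb$ let $R(D)$ be the span of the vectors $v_{w}(D)$
for all $w$. It is a stable subspace. Recall that $G_{\Q}$ acts transitively on
the valuations $w$ above a given $p$.

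\section{Closed Subgroups containing finitely many Ideal Classes}
\label{sec: closed}

In this section we fix $A$ as above, put $N=|Y|$, and fix divisors
$D_{1},\dots,D_{m}\in\Div(A)$. We assume that their classes lie in a closed
subgroup $C\subseteq\Pic(A)$ that has finitely many components and dimension at
most $\delta$, where $\delta$ is an integer. The goal is to show that most of
the vectors $v_{w}(D_{i})$ are accounted for by a stable subspace whose
dimension is not much larger than $\delta$.

\subsection{The basic inequality}

\begin{defn}
For $c\in\Qb^{m}$ write $D_{c}=\sum c_{i}D_{i}$. For a stable subspace $E$ put
\[
V(E)=\{c\in\Qb^{m}\mid R(D_{c})\subseteq E\},\qquad b(E)=m-\dim V(E).
\]
For $\lambda\geq0$ let $F(\lambda)$ be the minimum of $\lambda\dim E+b(E)$ over
all stable $E$. We call $E$ \emph{$\lambda$-optimal} if it attains the minimum.
\end{defn}

The minimum exists, since the pair $(\dim E,b(E))$ takes finitely many values.
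Choosing an extremal subspace in this way is the usual device behind
Harder-Narasimhan filtrations.

\begin{prop}\label{prop: basic}
If $\lambda>0$ and $E$ is $\lambda$-optimal, then
$\dim E\leq(1+\lambda^{-1})\delta$.
\end{prop}

\begin{proof}
Let $k$ be the number of components of $C$. The class of $kD_{i}$ lies in the
identity component of $C$, so it equals the class of $(0,e^{z_{i}})$ for some
$z_{i}\in\Lie C\subseteq A_{\R}$. By the definition of $\Pic(A)$ there is then
an $a_{i}\in A^{\times}$ with
\[
e^{z_{i}}=a_{i},\qquad\dv a_{i}=-kD_{i}.
\]
In particular $z_{i}\in\mathcal{L}^{Y}$. For each $w$ the map
$z\mapsto w(e^{z})$ from $\mathcal{L}$ to $\Q$ is $\Q$-linear. By Theorem
\ref{thm: baker} it extends to a $\Qb$-linear map
$\widetilde{w}\,:\,\widetilde{\mathcal{L}}\to\Qb$. Applied to vectors
coordinate by coordinate, $\widetilde{w}$ commutes with every linear map that
has algebraic matrix. For $z_{c}=\sum c_{i}z_{i}$ we get
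\begin{equation}\label{eq: val}
\widetilde{w}(z_{c})=-k\,v_{w}(D_{c}).
\end{equation}

We may assume that $d=\dim E\geq1$. Identify $E\otimes\C$ with $\C^{d}$ using a
basis of $E$, and let $\Pi$ be the orthogonal projection onto it. Put
$Z=\{\Pi z_{c}\mid c\in\Qb^{m}\}\subseteq\widetilde{\mathcal{L}}^{d}$, and let
$U$ be the complex span of $\Pi(\Lie C)$. Then $Z\subseteq U$ and
$\dim_{\C}U\leq\delta$, so it is enough to check the hypothesis of Theorem
\ref{thm: roy}.

Let $t\,:\,\C^{d}\to\C^{d'}$ be surjective with algebraic matrix. Let $E_{1}$
be the kernel of $t$ on $E$, and let $E_{0}=\bigcap_{\gamma}\gamma E_{1}$ be
the largest stable subspace of $E_{1}$. Then $\dim E_{0}\leq d-d'$. Suppose
that $c\in V(E)$ and $t(\Pi z_{c})=0$. By (\ref{eq: val}) we have
$t(\Pi v_{w}(D_{c}))=0$ for all $w$. Since $v_{w}(D_{c})\in E$, this says that
$v_{w}(D_{c})\in E_{1}$. The stable space $R(D_{c})$ is therefore contained in
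$E_{1}$, hence in $E_{0}$, and so $c\in V(E_{0})$. It follows that
\[
\dim_{\Qb}t(Z)\geq\dim V(E)-\dim V(E_{0})=b(E_{0})-b(E)
\geq\lambda(\dim E-\dim E_{0})\geq\lambda d',
\]
where the middle inequality holds because $E$ is $\lambda$-optimal.
\end{proof}

\begin{cor}\label{cor: integral}
For all $\lambda>0$ we have
\[
F(\lambda)\leq\int_{0}^{\lambda}\min\bigl(N,(1+u^{-1})\delta\bigr)\,du.
\]
\end{cor}

\begin{proof}
The function $F$ is the minimum of finitely many affine functions, and $F(0)=0$
since $b(\Qb^{Y})=0$. At every $u>0$ where $F$ is differentiable, $F'(u)$ is
the dimension of a $u$-optimal subspace. This is at most $N$, and at most
$(1+u^{-1})\delta$ by Proposition \ref{prop: basic}.
\end{proof}

\subsection{Divisors with disjoint supports}

Letting $\lambda$ grow with $\delta$ gives an exact statement, at the price of
a bound that depends on the degree.

\begin{cor}\label{cor: exact}
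Suppose that no rational prime lies below the supports of two different
$D_{i}$. Then there is a stable subspace $E$ with $\dim E\leq\delta$ that
contains $R(D_{i})$ for all but at most $\delta(N-\dim E)$ indices $i$.
\end{cor}

\begin{proof}
For each $w$ at most one of the vectors $v_{w}(D_{i})$ is non-zero. Hence
$R(D_{c})=\sum_{c_{i}\neq0}R(D_{i})$, and $b(E)$ is the number of $i$ with
$R(D_{i})\not\subseteq E$. Choose $\lambda$ with $\delta<\lambda<\delta+1/N$
and let $E$ be $\lambda$-optimal. Proposition \ref{prop: basic} gives
$\dim E<\delta+1$. Comparing $E$ with $\Qb^{Y}$ gives
$b(E)\leq\lambda(N-\dim E)<\delta(N-\dim E)+1$.
\end{proof}

\begin{cor}\label{cor: open}
Let $K$ have degree $n$. A closed subgroup of $J(K)$ is open if it contains the
classes of more than $n(n-1)$ primes of degree one with distinct residue
characteristics.
\end{cor}

\begin{proof}
If it is not open, its preimage in $\Pic(K)$ has finitely many components and
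dimension at most $n-1$. Corollary \ref{cor: exact} with $\delta=n-1$ then
gives a proper subspace of $\Qb^{Y}$ that contains $R(\fp)$ for one of our
primes $\fp$. But $R(\fp)=\Qb^{Y}$, because it contains a basis vector and
$G_{\Q}$ is transitive on $Y$.
\end{proof}

\section{Recovering a Number Field from its Primes}\label{sec: recover}

From now on $A=K\times K'$. By a \emph{pair} we mean a pair $(\fp,\fp')$ of
primes of degree one of $K$ and $K'$ with the same residue characteristic $p$.
We attach to it the divisor $D=\fp+\fp'\in\Div(A)$. For $w$ above $p$ we have
$v_{w}(D)=\eps_{x}+\eps_{x'}$, where $x\in Y_{K}$ and $x'\in Y_{K'}$ are the
embeddings with $\fp(w,x)=\fp$ and $\fp(w,x')=\fp'$. Thus $R(D)$ is spanned by
the vectors $\eps_{\gamma x}+\eps_{\gamma x'}$ with $\gamma\in G_{\Q}$.

Suppose that the classes of some pairs lie in a closed subgroup $C_{0}$ of
$J(K)\times J(K')$. Since $N\fp=N\fp'$, their classes in $\Pic(A)$ lie in the
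group $C$ of those $(g,g')$ that map into $C_{0}$ and satisfy $|g|=|g'|$. By
(\ref{eq: split}) we have $C\cong C_{0}\times\R_{>0}$. So the results of \S
\ref{sec: closed} apply with any integer $\delta\geq\dim C_{0}+1$.

\subsection{A criterion for isomorphism}

\begin{thm}\label{thm: criterion}
Let $K$ and $K'$ have the same degree $n$, and let $(\fp_{i},\fp'_{i})$,
$i=1,\dots,m$, be pairs such that the $\fp_{i}$ are distinct and the $\fp'_{i}$
are distinct. Suppose that $m\geq24n$, and that the points
$([\fp_{i}],[\fp'_{i}])$ lie in a closed subgroup of $J(K)\times J(K')$ of
dimension at most $n-1$. Then $K\cong K'$.
\end{thm}

\begin{proof}
We use \S \ref{sec: closed} with $D_{i}=\fp_{i}+\fp'_{i}$, $N=2n$ and
$\delta=n$. Let $E$ be $12$-optimal. Since $\log12<5/2$, Corollary
\ref{cor: integral} gives
\begin{equation}\label{eq: budget}
12\dim E+b(E)\leq2n+\int_{1}^{12}n(1+u^{-1})\,du=(13+\log12)\,n<\frac{31}{2}\,n.
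\end{equation}
Let $\Pi=(\Pi_{y,y'})$ be the orthogonal projection onto $E\otimes\C$. We will
find a large entry of $\Pi$ that links $Y_{K}$ to $Y_{K'}$.

For each rational prime $p$ choose one $w$ above $p$, and let $I_{p}$ be the
set of indices of the pairs above $p$. For $i\in I_{p}$ write
$v_{w}(D_{i})=\eps_{x_{i}}+\eps_{x'_{i}}$ and put
$f_{i}=v_{w}(D_{i})/\sqrt{2}$. The $x_{i}$ with $i\in I_{p}$ are distinct, and
so are the $x'_{i}$. Hence $(f_{i})_{i\in I_{p}}$ is an orthonormal basis of
its span $P_{p}\subseteq\Qb^{Y}$. As $E$ is stable, a vector $c$ lies in $V(E)$
if and only if $\sum_{i\in I_{p}}c_{i}f_{i}\in E$ for every $p$. Therefore
$m-b(E)=\sum_{p}\dim(P_{p}\cap E)$.

The sum $\sum_{i\in I_{p}}\|\Pi f_{i}\|^{2}$ is the same for every orthonormal
basis of $P_{p}$. Using one that extends an orthonormal basis of $P_{p}\cap E$,
we see that it is at least $\dim(P_{p}\cap E)$. Summing over $p$ gives
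$\sum_{i=1}^{m}\|\Pi f_{i}\|^{2}\geq m-b(E)$. So there is an index $i$ with
\begin{equation}\label{eq: large}
\|\Pi f_{i}\|^{2}\geq1-\frac{b(E)}{m}\geq1-\frac{b(E)}{24n}.
\end{equation}
Put $x=x_{i}$ and $x'=x'_{i}$. Since $\Pi$ commutes with $G_{\Q}$, its diagonal
entries are constant on $Y_{K}$ and constant on $Y_{K'}$. Taking the trace
gives $n(\Pi_{x,x}+\Pi_{x',x'})=\dim E$, and so
\[
\|\Pi f_{i}\|^{2}=\langle\Pi f_{i},f_{i}\rangle
=\frac{\dim E}{2n}+\mathrm{Re}\,\Pi_{x,x'}.
\]
Together with (\ref{eq: budget}) and (\ref{eq: large}) this yields
\[
\mathrm{Re}\,\Pi_{x,x'}\geq1-\frac{12\dim E+b(E)}{24n}>\frac{17}{48},
\qquad\text{hence}\qquad|\Pi_{x,x'}|^{2}>\frac{289}{2304}>\frac{1}{8}.
\]

On the other hand $\Pi$ is a Hermitian idempotent, so
\[
\sum_{y\neq x}|\Pi_{x,y}|^{2}=\Pi_{x,x}-\Pi_{x,x}^{2}\leq\frac{1}{4}.
\]
If $\gamma\in G_{\Q}$ fixes $x$, then $\Pi_{x,\gamma x'}=\Pi_{x,x'}$. The sum
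has no room for two terms larger than $1/8$, so $\gamma$ fixes $x'$. The same
argument in the row of $x'$ gives the converse. Thus $x$ and $x'$ have the same
stabiliser, and $x(K)=x'(K')$ by Galois theory.
\end{proof}

\subsection{Twenty-four split primes}

\begin{prop}\label{prop: torelli}
Let $S$ be a set of $24$ rational primes that split completely in $K$. Let
$\phi\,:\,J(K)\to J(K')$ be an isomorphism of topological groups that sends,
for each $p\in S$, the classes of the primes above $p$ to classes of primes
above $p$. Then $K\cong K'$.
\end{prop}

\begin{proof}
Comparing dimensions shows that $K$ and $K'$ have the same degree $n$, and we
may assume that $n\geq2$. For $p\in S$ the $n$ primes of $K$ above $p$ have
distinct classes by Lemma \ref{lem: torsion}. So $K'$ has $n$ primes above $p$,
and they all have degree one. We obtain $24n$ pairs whose classes lie on the
graph of $\phi$, which has dimension $n-1$. Now apply Theorem
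\ref{thm: criterion}.
\end{proof}

\begin{prop}\label{prop: euler}
Let $S$ be a set of $24$ rational primes that split completely in $K$ and are
unramified in $K'$. Suppose that for every character $\chi$ of $J(K)$ there is
a character $\chi'$ of $J(K')$ such that $L_{p}(s,\chi)=L_{p}(s,\chi')$ for all
$p\in S$. Then $K\cong K'$.
\end{prop}

\begin{proof}
Let $n=[K:\Q]$. Taking $\chi=1$, we find a character $\chi'$ with
\[
\prod_{\fp'\mid p}\bigl(1-\chi'([\fp'])T^{f_{\fp'}}\bigr)=(1-T)^{n}
\]
for all $p\in S$, where $f_{\fp'}$ is the residue degree. Each factor on the
left has distinct roots, so every $f_{\fp'}$ is $1$ and there are $n$ factors.
As $p$ is unramified in $K'$, the field $K'$ has degree $n$ and $p$ splits
completely in it.

Let $\sigma$ run through the finitely many bijections from the primes of $K$
above $S$ to the primes of $K'$ above $S$ that preserve residue
characteristics. Let $H_{\sigma}$ be the group of characters $\chi$ of $J(K)$
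for which some character $\chi'$ of $J(K')$ satisfies
$\chi([\fp])=\chi'([\sigma\fp])$ for all $\fp$ above $S$. By hypothesis the
$H_{\sigma}$ cover the character group of $J(K)$. A finitely generated abelian
group is not a finite union of subgroups of smaller rank, so some $H_{\sigma}$
has finite index.

Fix this $\sigma$, and let $C_{0}\subseteq J(K)\times J(K')$ be the closed
subgroup generated by the $24n$ points $([\fp],[\sigma\fp])$. For
$\chi\in H_{\sigma}$ and a corresponding $\chi'$, the character
$(\chi,\chi'^{-1})$ is trivial on $C_{0}$. Hence $C_{0}\cap(J(K)\times0)$ is
annihilated by $H_{\sigma}$, and is therefore finite. So the projection
$C_{0}\to J(K')$ has finite kernel and $\dim C_{0}\leq n-1$. Theorem
\ref{thm: criterion} finishes the proof.
\end{proof}

\begin{rem}
Some splitting hypothesis is needed, since an inert prime has trivial class in
$J(K)$. The characters of infinite order are needed too. Indeed, any two fields
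of the same degree have infinitely many rational primes that split completely
in both narrow Hilbert class fields, and at these primes all characters of
finite order of $J(K)$ and $J(K')$ have the same Euler factor.
\end{rem}

\subsection{Homomorphisms}

With more primes we can identify the map as well as the field.

\begin{prop}\label{prop: hom}
Let $K$ and $K'$ have degrees $n$ and $n'$, and let $\phi\,:\,J(K')\to J(K)$ be
a continuous homomorphism. Suppose that $\phi([\fp'_{i}])=[\fp_{i}]$ for more
than $n'(n+n')$ pairs $(\fp_{i},\fp'_{i})$ with distinct residue
characteristics. Then there is a unique embedding $\iota\,:\,K\to K'$ such that
$\phi=N_{\iota}$ on the identity component of $J(K')$.
\end{prop}

\begin{proof}
The graph of $\phi$ has dimension $n'-1$, so Corollary \ref{cor: exact} applies
with $\delta=n'$ and $N=n+n'$. It gives a stable $E$ with $\dim E\leq n'$ that
contains $R(D_{i})$ for at least one $i$. Say this $R(D_{i})$ is spanned by the
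orbit of $\eps_{x}+\eps_{x'}$. Then $E$ projects onto $\Qb^{Y_{K'}}$, so
$\dim E=n'$ and this projection is injective on $E$.

If $\gamma$ fixes $x'$, then $\eps_{\gamma x}-\eps_{x}$ lies in $E$ and
projects to zero, so $\gamma$ fixes $x$. Hence $x(K)\subseteq x'(K')$, that is,
$x=x'\circ\iota$ for an embedding $\iota\,:\,K\to K'$. The vectors
$\eps_{y\circ\iota}+\eps_{y}$ with $y\in Y_{K'}$ now form a basis of $E$.
Consequently, if $R(D_{j})\subseteq E$, then $\fp_{j}=\iota^{-1}(\fp'_{j})$ and
$N_{\iota}([\fp'_{j}])=[\fp_{j}]$.

Since $\dim E=n'$, Corollary \ref{cor: exact} says that this holds for all but
at most $n'n$ indices $j$, hence for more than $n'^{2}$ of them. By Corollary
\ref{cor: open} the kernel of $\phi-N_{\iota}$ is open, as required.

Finally, the complexified differential of $N_{\iota}$ is the map from
$\C^{Y_{K'}}$ modulo constants to $\C^{Y_{K}}$ modulo constants that sends
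$\eps_{y}$ to $\eps_{y\circ\iota}$. Distinct basis vectors remain distinct
modulo constants, so this map determines $\iota$.
\end{proof}

\subsection{The set of all primes}

Let $P(K)\subseteq J(K)$ be the set of classes of primes of $K$. In the next
statement nothing is assumed about residue characteristics.

\begin{prop}\label{prop: all}
Let $\phi\,:\,J(K')\to J(K)$ be an isomorphism of topological groups with
$\phi(P(K'))=P(K)$. Then $\phi=N_{\iota}$ for a unique isomorphism
$\iota\,:\,K\to K'$.
\end{prop}

\begin{proof}
The two fields have the same degree $n$. Since $J(\Q)$ is trivial, we may
assume that $n\geq2$. Let $\fp'$ be a prime of $K'$ of degree one. By Lemma
\ref{lem: torsion} there is a unique prime $\fp$ of $K$ with
$\phi([\fp'])=[\fp]$, this $\fp$ is not the only prime of its residue
characteristic, and the map $\fp'\mapsto\fp$ is injective.

We claim that $\fp$ and $\fp'$ have the same residue characteristic with
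finitely many exceptions. If not, injectivity lets us choose arbitrarily many
exceptions such that the divisors $D=\fp+\fp'$ lie above pairwise disjoint sets
of rational primes. Their classes lie in the preimage in $\Pic(A)$ of the graph
of $\phi$, which has finitely many components and dimension $n+1$. By Corollary
\ref{cor: exact}, one of them has $\dim R(D)\leq n+1$. However
$R(D)=R(\fp)\oplus R(\fp')$, because the residue characteristics differ. Here
$\dim R(\fp')=n$. Also $\dim R(\fp)\geq2$, since $R(\fp)$ contains the
indicator function of a proper non-empty subset of $Y_{K}$ and all of its
translates. This contradiction proves the claim.

It follows that for almost all $p$ that split completely in $K'$, the $n$
primes above $p$ are sent to $n$ distinct primes of $K$ above $p$. These have
degree one, so Proposition \ref{prop: hom} gives a unique $\iota$, necessarily
an isomorphism, such that $\phi-N_{\iota}$ factors through the group of
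components. In particular the values of $\phi-N_{\iota}$ are torsion.

For any $\fp'$ of degree one, $\phi([\fp'])$ and $N_{\iota}([\fp'])$ are
therefore non-torsion classes of primes whose difference is torsion. They are
equal by Lemma \ref{lem: torsion}. Every narrow ideal class contains a prime of
degree one, so $\phi-N_{\iota}$ vanishes on every component.
\end{proof}

\subsection{A single $L$-function}

For a proper subfield $M\subset K$ let $T_{M}$ be the identity component of the
kernel of the norm map $\Pic(K)\to\Pic(M)$. By (\ref{eq: split}) it embeds in
$J(K)$ as a subtorus of positive dimension. We call a character of $J(K)$
\emph{generic} if it is non-trivial on every $T_{M}$. The other characters lie
in finitely many subgroups of smaller rank, so generic characters exist.

\begin{prop}\label{prop: single}
Let $K$ have degree $n$, let $\chi$ be a generic character of $J(K)$, and let
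$\chi'$ be any character of $J(K')$. Suppose that
$L_{p}(s,\chi)=L_{p}(s,\chi')$ for more than $4n^{3}$ primes $p$ that split
completely in $K$ and $K'$. Then $K\cong K'$.
\end{prop}

\begin{proof}
The degrees of the Euler factors show that $[K':\Q]=n$. Above each of our
primes $p$ choose one pair with $\chi([\fp])=\chi'([\fp'])$. It determines a
$G_{\Q}$-orbit in $Y_{K}\times Y_{K'}$. There are at most $n$ orbits, so more
than $4n^{2}$ of the pairs determine the same one, say that of $(x,x')$. We
keep only these pairs. They all have the same space $R=R(D)$.

Put $M=x(K)\cap x'(K')$ and $r=[M:\Q]$, and embed $M$ in $K$ and $K'$ by
$x^{-1}$ and $x'^{-1}$. Consider the bipartite graph on $Y_{K}\sqcup Y_{K'}$
whose edges are the $(\gamma x,\gamma x')$. The stabilisers of $x$ and $x'$
generate $\mathrm{Gal}(\Qb/M)$, so the graph has $r$ components. A vector is
orthogonal to $R$ exactly when its coordinates at the two ends of each edge add
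up to zero. This leaves one free parameter for each component, and so
$\dim R=2n-r$.

Let $C_{M}\subseteq\Pic(A)$ be the group of $(g,g')$ such that $g$ and $g'$
have the same norm in $\Pic(M)$. It has dimension $2n-r$. Let
$C\subseteq C_{M}$ be the subgroup on which $\chi(g)=\chi'(g')$. The two primes
of each of our pairs lie above the same prime of $M$, so their classes lie in
$C$. The group $C$ contains the diagonal $\R_{>0}$ and satisfies $|g|=|g'|$, so
it is the product of $\R_{>0}$ and a compact Lie group.

Apply Corollary \ref{cor: exact} with $\delta=\dim C\leq2n$. There are at most
$4n^{2}$ exceptional indices, so $\dim C\geq\dim R=\dim C_{M}$. Hence $C$
contains the identity component of $C_{M}$. If $M$ were a proper subfield of
$K$, then $C$ would contain $T_{M}\times1$ and $\chi$ would be trivial on
$T_{M}$. As $\chi$ is generic we conclude that $r=n$, and so $x(K)=M=x'(K')$.
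\end{proof}

\end{document}
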